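\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\dede}[2]{\frac{\delta #1}{\delta #2}}

\begin{document}

\title{Lagrange-Poincar\'e field equations for Sobolev fields:\\ the sharp threshold for reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

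\noindent\textbf{AMS Classification:} 70S05, 70S10, 53C05, 46E35

\noindent\textbf{Keywords:} covariant reduction, weak solutions, reconstruction, holonomy, Pfaff systems

\begin{abstract}
Lagrange-Poincar\'e reduction and reconstruction are extended from smooth fields to weak solutions, for every Lie group and any number of independent variables. The integrability needed for reconstruction is determined exactly. Let $w(t)$ be nondecreasing and $w(t)/t$ nonincreasing. Reconstruction holds for all groups in the class $L^2w(\log L)$ if and only if $\int^\infty w(t)t^{-2}dt=\infty$. In particular, $L^2\log L$ suffices in every dimension, and $L^2\log^\alpha L$ with $\alpha<1$ does not. Below the threshold there are weak solutions that satisfy the reconstruction condition and cannot be reconstructed on any open set. Applications are given to sigma models, Pfaff systems and the diffeomorphism groups of image dynamics.
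\end{abstract}

\tableofcontents

\section{Introduction}

Covariant Lagrangian reduction replaces the Euler-Lagrange equations of a symmetric field theory by equations on a quotient of the jet bundle. It was developed for principal bundles in \cite{CRS} and \cite{CR}, and for general fiber bundles in \cite{EGHR}. The main result of the last paper has two parts. A smooth section solves the Euler-Lagrange equations exactly when its reduction solves the Lagrange-Poincar\'e equations. Conversely, a smooth reduced solution comes from a section exactly when an induced connection is flat and has trivial holonomy.

Later work has added reduction by stages \citep{BC1}, a Hamiltonian counterpart \citep{BC2} and further classes of examples \citep{BCR}, again for smooth fields. The fields produced by the calculus of variations, however, lie in Sobolev spaces and may be discontinuous. The Frobenius theorem, on which reconstruction rests, does not apply to them.

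This paper proves both parts of the result for such fields and finds the point at which reconstruction breaks down. The models in \S\ref{sec:compact} and \S\ref{sec:affine} show what is known and what can go wrong. The general problem is described in \S\ref{sec:general}.

\subsection{Compact symmetry: the Skyrme model}\label{sec:compact}

A Skyrme field is a map $u:X\to G$ into a compact Lie group. Its reduction is the one-form $A=u^{-1}du$, and the reconstruction condition is
\begin{equation}\label{MC}
dA+\tfrac12[A\wedge A]=0 .
\end{equation}
This equation makes sense in distributions as soon as $A\in L^2_\loc$. \cite{AK} proved that, for compact $G$, every $L^2$ solution of \eqref{MC} on a cube is $u^{-1}du$ for some $u\in W^{1,2}$. The case $G=SO(m)$ is also treated in \cite{Lit} and \cite{Li}. Related lifting problems for Sobolev maps are studied in \cite{BCh}.

For general matrix coefficients, \cite{Ma1,Ma2} solved $du=uA$ when $A\in L^q_\loc$ with $q>n=\dim X$. In that range $u$ is continuous. In the plane, Mardare's theorem is known not to extend to $q=2$.

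\subsection{Noncompact symmetry: the affine sigma model}\label{sec:affine}

\paragraph{The model.} Let $G$ be the group of maps $t\mapsto u_2t+u_1$ with $u_2>0$. For a field $u=(u_1,u_2)$ on a Euclidean domain, put
\[
A^1=\frac{du_1}{u_2},\qquad A^2=\frac{du_2}{u_2},\qquad L=\tfrac12\left(|A^1|^2+|A^2|^2\right).
\]
This left invariant Lagrangian describes harmonic maps into the hyperbolic plane. The reduced equations and the reconstruction condition are, respectively,
\begin{equation}\label{affine}
\left\{\begin{array}{l}\dive A^1=A^1\cdot A^2,\\ \dive A^2=-|A^1|^2,\end{array}\right.
\qquad\qquad
\left\{\begin{array}{l}dA^1=A^1\wedge A^2,\\ dA^2=0.\end{array}\right.
\end{equation}

\paragraph{The cusp.} In the plane, $A^1=*dv$ and $A^2=dv$ solve all four equations whenever
\begin{equation}\label{scalar}
\nabla^2v+|\nabla v|^2=0 .
\end{equation}
The function $v=\log\log(1/|x|)$, familiar from elliptic regularity theory (compare \cite{Fr}), solves \eqref{scalar} in distributions on $|x|<1/e$. Its gradient has length
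\begin{equation}\label{cusp}
a_*(x)=\frac{1}{|x|\log(1/|x|)},
\end{equation}
which is square integrable. The corresponding field has $u_2=\log(1/|x|)$, and $-u_1$ is the polar angle. It is multivalued, although the disc is simply connected. Thus some assumption beyond finite energy is needed.

\subsection{Fiber bundle reduction}\label{sec:general}

On a general bundle the reduced field $\theta=(j^1\rho,\bar\sigma)$ also contains a shape variable $\rho$. When $\rho$ is discontinuous, the bundle that carries the induced connection is itself only measurable. Throughout, $\rho$ is assumed to be locally bounded. No boundedness is assumed in the group directions.

A \emph{weight} is a nondecreasing function $w:[1,\infty)\to[1,\infty)$ such that $w(t)/t$ is nonincreasing. Put
\[
\Phi(s)=s^2\,w(\log(e+s)),
\]
and write $F\in L^\Phi_\loc$ if $\Phi(|F|)$ is locally integrable. The decisive condition is
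\begin{equation}\label{D}\tag{D}
\int_1^\infty\frac{w(t)}{t^2}\,dt=\infty .
\end{equation}
It holds for $w(t)=t$, which gives $L^2\log L$, and also for $w(t)=t/(1+\log t)$. It fails for $w(t)=t^\alpha$ with $0\le\alpha<1$.

\paragraph{Goals of the paper.} The following results are proved.
\begin{enumerate}
\item The weak Euler-Lagrange and Lagrange-Poincar\'e equations, and their variational principles, are equivalent (Theorem \ref{thm:reduction}).
\item Under \eqref{D}, every flat reduced field in $L^\Phi_\loc$ can be reconstructed locally, and globally when its holonomy is trivial. This holds for every group, bundle and dimension (Theorem \ref{thm:reconstruction}). Already for Pfaff systems, it lowers the hypothesis from $L^q$, $q>n$, to $L^2\log L$.
\item If \eqref{D} fails, so does reconstruction, in every dimension $n\ge2$ (Theorem \ref{thm:sharp}).
\item Condition \eqref{D} also gives reconstruction for diffeomorphism groups, and is again sharp (Theorem \ref{thm:diff}).
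\end{enumerate}
The geometric setting is given in \S\ref{sec:geometry}. The main new tool, a holonomy estimate for noncompact groups, is proved in \S\ref{sec:holonomy}. Reduction and reconstruction follow in \S\ref{sec:LP}, and applications in \S\ref{sec:applications}.

\section{Geometric constructions}\label{sec:geometry}

\subsection{Geometric setting}

The bundles are those of \cite{EGHR}. Let $X$ be a connected $n$-manifold with volume form $\mu$, and let $\pi_{X,P}:P\to X$ be a fiber bundle. A Lie group $G$ acts freely and properly on the left of $P$ and preserves its fibers. Then $\pi_{\Sigma,P}:P\to\Sigma=P/G$ is a principal bundle, and $\Sigma$ fibers over $X$. The jet space $J^1_pP$ consists of the linear maps $\gamma:T_xX\to T_pP$ with $T\pi_{X,P}\circ\gamma=\mathrm{id}$. Fix a principal connection $\cA$ on $P\to\Sigma$, with reduced curvature $\tilde\cB$.

\paragraph{Metrics.} Fix a Riemannian metric on $X$. A complete metric on $\Sigma$ and a bundle metric on $\Ad P$ combine, through $\cA$, into an invariant metric on $P$. This metric is complete: a Cauchy sequence lies over a compact subset of $\Sigma$, and over such a set $G$ acts cocompactly by isometries. Hence there are cutoffs $\chi_j\in C_c^\infty(P)$ with
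\begin{equation}\label{cutoff}
0\le\chi_j\le1,\qquad \chi_j\to1\ \text{pointwise},\qquad \sup|d\chi_j|\to0 .
\end{equation}
Invariant tensors are bounded over compact subsets of $\Sigma$. In particular, the integrability conditions below do not depend on the chosen metrics.

\paragraph{The class $L^\Phi$.} One has $\Phi(s)\ge s^2$ and $\Phi(2s)\le8\Phi(s)$, so $L^\Phi_\loc$ is a linear subspace of $L^2_\loc$. It contains $L^q_\loc$ for all $q>2$. The convex function $\int_0^s\Phi(r)\,dr/r$ lies between $\Phi(s/2)$ and $\Phi(s)$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\Phi\Big(\int|F|\,d\nu\Big)\le8\int\Phi(|F|)\,d\nu
\end{equation}
for every probability measure $\nu$.

\subsection{Reduced fields}

Let $Y$ be a manifold. A measurable map $\rho:Y\to\Sigma$ is \emph{locally bounded} if it sends compact sets to relatively compact sets. Consider a measurable family of linear maps
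\[
\theta(y):T_yY\to(TP/G)_{\rho(y)},
\]
and write $\theta_p:T_yY\to T_pP$ for the representative at a point $p$ over $\rho(y)$. An invariant form $\alpha$ on $P$ has a pullback $\theta^*\alpha=\alpha(\theta_p\,\cdot\,,\dots,\theta_p\,\cdot\,)$, which does not depend on $p$.

Call $\theta$ a \emph{field} if $\rho$ is locally bounded, $|\theta|\in L^2_\loc$, and $d(\theta^*f)=\theta^*df$ in distributions for all smooth invariant functions $f$. The last condition says that $\rho\in W^{1,2}_\loc$ and that $\theta$ projects to $T\rho$. Thus
\begin{equation}\label{split}
\theta_p=\Hor^\cA_p\circ\,T\rho+\bar\sigma_P(p),
\end{equation}
where $\bar\sigma$ is an $L^2_\loc$ one-form with values in $\Ad P$ along $\rho$, and the subscript $P$ denotes the associated vertical vector. A field on an open subset of $X$ for which $\rho$ is a section is a \emph{reduced field}. It is a section of $J^1P/G$, and \eqref{split} identifies it with the pair $(j^1\rho,\bar\sigma)$.

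\paragraph{Flatness.} A field is \emph{flat} if, in distributions,
\begin{equation}\label{flat}
d(\theta^*\alpha)=\theta^*d\alpha\qquad\text{for all smooth invariant one-forms }\alpha .
\end{equation}
This is the weak form of the Lie algebroid morphism condition used in \cite{Mar}.

A smooth field defines a connection on $\rho^*P$ with horizontal lifts $\tilde\partial_i=(\partial_i,\theta_p\partial_i)$ and curvature $R_{ij}=[\tilde\partial_i,\tilde\partial_j]$. Cartan's formula gives
\begin{equation}\label{curvature}
\big(d(\theta^*\alpha)-\theta^*d\alpha\big)(\partial_i,\partial_j)=\alpha(R_{ij}).
\end{equation}
For a smooth reduced field this is the connection $\cA^{\bar\sigma}$ of \cite{EGHR}, so \eqref{flat} is their reconstruction condition $d^\cA\bar\sigma+\frac12\bar\sigma\wedge\bar\sigma=\rho^*\tilde\cB$. For $P=X\times G$ it is \eqref{MC}.

\paragraph{Sobolev sections.} A measurable section $\sigma$ of $P$ is a \emph{Sobolev section} if $\rho=\pi_{\Sigma,P}\circ\sigma$ is locally bounded and there is a measurable $j^1\sigma(x)\in J^1_{\sigma(x)}P$, with $|j^1\sigma|\in L^2_\loc$, such that
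\[
d(F\circ\sigma)=dF\circ j^1\sigma\quad\text{in distributions, for all }F\in C_c^\infty(P).
\]
Objects that agree almost everywhere are identified. A Sobolev section with $[j^1\sigma]_G=\theta$ is a \emph{reconstruction} of $\theta$.

\begin{proposition}\label{prop:necessary}
The reduction $[j^1\sigma]_G$ of a Sobolev section is a flat reduced field.
\end{proposition}

\begin{proof}
A compactly supported one-form $\alpha$ on $P$ is a finite sum of terms $F_1dF_2$ with $F_i\in C_c^\infty(P)$. Since $F_i\circ\sigma\in W^{1,2}_\loc\cap L^\infty$, the product rule gives $d(\sigma^*\alpha)=\sigma^*d\alpha$. For compactly supported functions this identity is the definition. If $\alpha$ is an invariant function or one-form, apply the identity to $\chi_j\alpha$, and use \eqref{cutoff} and dominated convergence.
\end{proof}

\subsection{Transport along segments}

Let $Y\subset\R^n$ be open and convex, and write $y_t=y+t(z-y)$. The following standard consequence of Fubini's theorem is used repeatedly. If $b$ is an $L^1_\loc$ one-form, a measurable function $F$ lies in $W^{1,1}_\loc$ with $dF=b$ if and only if
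\begin{equation}\label{lines}
F(z)-F(y)=\int_0^1b(y_t)(z-y)\,dt\qquad\text{for almost every }(y,z).
\end{equation}
A statement that holds for almost every $(y,z)$ also holds at $(y,y_t)$ for almost every $(y,z,t)$. So on almost every segment $F$ \emph{agrees} with an absolutely continuous function, meaning that they coincide at both ends and for almost every $t$.

Let $\theta$ be a field on $Y$, with a fixed Borel representative. On almost every segment, $|\theta|$ is integrable and $\rho$ agrees with an absolutely continuous curve whose velocity is $T\rho(z-y)$. A \emph{lift} of the segment is an absolutely continuous curve $p(t)$ over this curve with $\dot p=\theta_p(z-y)$.

In a trivialization of $P\to\Sigma$ the equation for a lift is $g^{-1}\dot g=\xi(t)$, where $\xi=\theta^*(g^{-1}dg)(z-y)$ is integrable. Solutions of this invariant equation exist on the whole interval, are unique, and depend continuously on the initial value and on $\xi\in L^1$. Lifts therefore define equivariant maps
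\[
\tau_{zy}:P_{\rho(y)}\to P_{\rho(z)},
\]
which depend measurably on $(y,z)$.

\begin{lemma}\label{lem:segments}
Let $\theta$ be a reduced field on a convex coordinate domain $Y$.
\begin{itemize}
\item[\bf i] A measurable section $\sigma$ over $\rho$ is a reconstruction of $\theta$ if and only if $\sigma(z)=\tau_{zy}\sigma(y)$ for almost every $(y,z)$.
\item[\bf ii] Two reconstructions differ by a constant element of $G$.
\item[\bf iii] A reconstruction exists if
\begin{equation}\label{triangle}
\tau_{zy}\tau_{yx}=\tau_{zx}\qquad\text{for almost every }(x,y,z)\in Y^3 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
If $\sigma(z)=\tau_{zy}\sigma(y)$ almost everywhere, then $\sigma$ agrees with a lift on almost every segment. Hence \eqref{lines} holds for $F\circ\sigma$ and $b=dF\circ\theta_\sigma$, for each $F\in C_c^\infty(P)$. So $\sigma$ is a reconstruction.

Conversely, take a countable family of functions in $C_c^\infty(P)$ that is uniformly dense and contains local coordinates near every point. By \eqref{lines} for this family, on almost every segment a reconstruction agrees with a continuous curve in the one-point compactification of $P$. Where it lies in $P$, this curve is locally absolutely continuous with velocity $\theta_p(z-y)$. It has finite length there, so by completeness it never reaches infinity. It is therefore a lift, which proves \textbf{i}.

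If $\sigma'(y)=g(y)\sigma(y)$, then \textbf{i} and equivariance give $g(y)=g(z)$ for almost every $(y,z)$. This proves \textbf{ii}. For \textbf{iii}, fix $x$ such that \eqref{triangle} holds for almost every $(y,z)$, choose $p$ over $\rho(x)$, and put $\sigma(y)=\tau_{yx}p$.
\end{proof}

\section{Holonomy estimates}\label{sec:holonomy}

For a group with a bi-invariant metric, the holonomy around a disc is bounded by the integral of the curvature; see \cite{CVS}. For a general group, the contribution of each small loop must be transported to the base point, and this can magnify it exponentially. The remedy used here is to cut out the region where the magnification is large and to bound the holonomy around the resulting holes by their perimeter. Condition \eqref{D} will ensure that a good cut exists.

\subsection{A Stokes inequality with holes}

Let $\Delta$ be a closed equilateral triangle of side one, with a chosen vertex $o$. For $1/\delta\in\mathbb N$, divide it into $\delta^{-2}$ closed equilateral \emph{cells} of side $\delta$.

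A \emph{transport} on $\Delta$ assigns to each point $x$ a metric space $(Q_x,d_x)$, with infinite distances allowed. To each polygonal path $\gamma$ from $x$ to $y$ it assigns a bijection $\tau_\gamma:Q_x\to Q_y$, compatibly with concatenation and reversal. For a bijection $h$ of $Q_x$, put
\[
\|h\|=\min\Big(1,\ \sup_{m\in Q_x}d_x(m,hm)\Big).
\]
Then $\|h^{-1}\|=\|h\|$ and $\|hh'\|\le\|h\|+\|h'\|$.

Let $a\ge1$ and $f\ge0$ be continuous on $\Delta$, and let $\ell(\gamma)=\int_\gamma a\,ds$. The transport is \emph{controlled} by $(a,f)$ if the following hold.
\begin{itemize}
\item[(T1)] Each $\tau_\gamma$ has Lipschitz constant at most $e^{\ell(\gamma)}$.
\item[(T2)] $\|\tau_\gamma\|\le\ell(\gamma)$ for every closed path $\gamma$.
\item[(T3)] $\|\tau_{\partial c}\|\le\int_cf+o(\delta^2)$ as $\delta\to0$, uniformly over cells $c$ and starting vertices.
\end{itemize}
Let $\varphi(x)$ be the infimum of $\ell(\gamma)$ over paths from $\partial\Delta$ to $x$. This function is Lipschitz, vanishes on $\partial\Delta$, and satisfies $|\nabla\varphi|\le a$. Define the \emph{layer energies}
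\[
E_k=\int_{\{k\le\varphi\le k+1\}}a^2,\qquad k=0,1,2,\dots
\]

\begin{lemma}\label{lem:stokes}
There is an absolute constant $C_0$ such that every controlled transport satisfies, for every $k\ge0$,
\[
\|\tau_{\partial\Delta}\|\le e^{\ell(\partial\Delta)+C_0(k+1)}\Big(\int_\Delta f+7E_k\Big).
\]
\end{lemma}

\begin{proof}
Take $\delta$ small and $s\in(k,k+1]$. Call a cell \emph{near} if $\min_c\varphi<s$, and \emph{far} otherwise. The edges of the near cells form a plane graph $\cG$, which contains $\partial\Delta$. Let $\Lambda(s)$ be the total $\ell$-length of the edges that separate a near cell from a far cell.

\emph{Short paths.} Given a near cell $c$, choose a path $\gamma$ from $\partial\Delta$ to $c$ with $\ell(\gamma)<s$. Every cell that meets $\gamma$ is near. The edges of these cells form a connected subgraph of $\cG$ that contains $\partial c$ and meets $\partial\Delta$.

Cut $\gamma$ into arcs of Euclidean length $\delta$ and one shorter arc. Each arc meets an absolutely bounded number of cells. For small $\delta$, the function $a$ varies on those cells by a factor of at most two. The total $\ell$-length of the subgraph is thus at most an absolute multiple of $\ell(\gamma)+\delta\max a$. Hence $\cG$ is connected, and for small $\delta$ every vertex is joined to $o$ in $\cG$ by a path of $\ell$-length at most
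\[
r=\ell(\partial\Delta)+C_0(k+1).
\]

\emph{Decomposition into faces.} This step is the lasso decomposition of lattice gauge theory; compare \cite{Dr}. Choose a spanning tree of $\ell$-shortest paths from $o$. For an oriented edge $\mathbf e$, let $h_{\mathbf e}$ be the transport around the loop that follows the tree from $o$ to $\mathbf e$, runs along $\mathbf e$, and returns through the tree. It is the identity for tree edges. Along a closed edge path $\gamma$, the product of the $h_{\mathbf e}$ is the conjugate of $\tau_\gamma$ by a tree transport. By (T1), its norm is at most $e^r\|\tau_\gamma\|$.

The edges outside the tree form a spanning tree of the dual graph. Root it at the unbounded face. Each bounded face $F$ then has one edge $\mathbf e(F)$ leading to its parent. Its other edges outside the tree are the edges $\mathbf e(F')$ of its children $F'$, and each of these edges occurs once in the boundary walk $\partial F$. Starting that walk with $\mathbf e(F)$ gives
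\[
\|h_{\mathbf e(F)}\|\le e^r\|\tau_{\partial F}\|+\sum_{F'\text{ child of }F}\|h_{\mathbf e(F')}\| .
\]
Also $\tau_{\partial\Delta}$ is a product of the $h_{\mathbf e(F)}^{\pm1}$ over the children of the root. By induction,
\[
\|\tau_{\partial\Delta}\|\le e^r\sum_{F\text{ bounded}}\|\tau_{\partial F}\| .
\]
A bounded face is either a near cell or a hole made of far cells. The boundary walks of the holes use only edges counted in $\Lambda(s)$, each once in total. Applying (T3) to the cells and (T2) to the holes yields
\begin{equation}\label{faces}
\|\tau_{\partial\Delta}\|\le e^r\Big(\int_\Delta f+o(1)+\Lambda(s)\Big),
\end{equation}
uniformly in $s$.

\emph{Choice of the level.} An edge counted in $\Lambda(s)$ belongs to a cell with $\min_c\varphi<s\le\max_c\varphi$. Each cell has $\ell(\partial c)\le3\delta\max_ca$ and area $|c|=\sqrt3\,\delta^2/4$, and $\varphi$ oscillates on it by at most $\delta\max_ca$. Therefore
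\[
\int_k^{k+1}\Lambda(s)\,ds\le4\sqrt3\sum_c|c|\,\big(\max_ca\big)^2,
\]
where the sum is over the cells that meet the compact set $\{k\le\varphi\le k+1\}$. The sum tends to $E_k$ as $\delta\to0$. So $s$ can be chosen with $\Lambda(s)\le7E_k+o(1)$. Now let $\delta\to0$ in \eqref{faces}.
\end{proof}

\subsection{Layers of small energy}

To use Lemma \ref{lem:stokes}, one needs a layer whose energy is small compared with $e^{-C_0k}$.

\begin{lemma}\label{lem:layers}
Assume \eqref{D}. For $D>0$ and $0<\beta\le1$ there is an integer $N=N(w,D,\beta)$ with the following property. If $\int_\Delta\Phi(a)\le D$, then $E_k\le\beta e^{-C_0k}$ for some $0\le k\le N$.
\end{lemma}

\begin{proof}
Suppose that $E_k>\beta e^{-C_0k}$ for all $0\le k\le N$. It is enough to bound $N$ in terms of $w,D,\beta$. Put
\[
t_k=\sum_{j<k}\frac1{E_j},\qquad b=C_0+1+\log(1/\beta).
\]
Every point lies in at most two layers, so $\sum E_j\le2D$. The Cauchy-Schwarz inequality and the assumed lower bound give
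\begin{equation}\label{tk}
\frac{k^2}{2D}\le t_k\le e^{bk},\qquad1\le k\le N.
\end{equation}

\emph{Areas.} This step is the classical condenser inequality; see \cite{PS}. Let $m(s)$ be the area of $\{\varphi\ge s\}$, which is positive for $s\le N$. Let $g(s)=\int_{\{\varphi=s\}}|\nabla\varphi|\,d\mathcal H^1$. The isoperimetric inequality, the coarea formula and Cauchy-Schwarz give, for almost every $s\in(0,N)$,
\[
4\pi m(s)\le\mathcal H^1(\{\varphi=s\})^2\le-m'(s)\,g(s).
\]
Since $\int_j^{j+1}g\le E_j$, it follows that
\[
\log\frac{m(j)}{m(j+1)}\ge4\pi\int_j^{j+1}\frac{ds}{g(s)}\ge\frac{4\pi}{E_j},\qquad j<N.
\]
As $m(0)<1$, this gives $m(k)\le e^{-4\pi t_k}$ for $k\le N$.

\emph{The energy lies where $a$ is large.} The part of the $k$th layer on which $a\le e^{t_k}$ contributes at most $e^{(2-4\pi)t_k}\le e^{-5k^2/D}$ to $E_k$. Choose $k_0=k_0(D,\beta)$ so that $k^2\ge2D$ and $e^{-5k^2/D}\le\frac12\beta e^{-C_0k}$ for $k\ge k_0$. For $k_0\le k\le N$ one then has $t_k\ge1$, and at least half of $E_k$ comes from points where $\Phi(a)\ge a^2w(t_k)$. Hence
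\begin{equation}\label{sum}
\sum_{k=k_0}^NE_k\,w(t_k)\le4D .
\end{equation}

\emph{Dyadic blocks.} Let $j\ge k_0$ with $2j\le N$. The $j$ ratios $t_{k+1}/t_k$ with $j\le k<2j$ are at least one. By \eqref{tk} their product is at most $e^{2bj}$. So at least $j/2$ of them are at most $e^{4b}$. For each such $k$,
\[
E_k\ge\frac1{t_{k+1}}\ge\frac{e^{-4b}}{t_k},
\qquad\text{and so}\qquad
E_k\,w(t_k)\ge e^{-4b}\,\bar w(e^{2bj}),
\]
where $\bar w(t)=w(t)/t$ is nonincreasing. Consequently
\[
\sum_{k=j}^{2j-1}E_k\,w(t_k)\ge\frac j2\,e^{-4b}\,\bar w(e^{2bj})
\ge\frac{e^{-4b}}{4b}\int_{2bj}^{4bj}\bar w(e^s)\,ds .
\]
If $N\ge2k_0$, add these inequalities for $j=k_0,2k_0,4k_0,\dots$ as long as $2j\le N$. The last $j$ used has $4j>N$, so \eqref{sum} gives
\[
\int_{2bk_0}^{bN}\bar w(e^s)\,ds\le16\,b\,e^{4b}D .
\]
But $\int_0^\infty\bar w(e^s)\,ds=\int_1^\infty w(t)t^{-2}dt=\infty$. This bounds $N$.
\end{proof}

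\begin{corollary}\label{cor:holonomy}
Assume \eqref{D}. Let $\tau^j$ be transports controlled by $(a_j,f_j)$. If $\int_\Delta\Phi(a_j)$ and $\int_{\partial\Delta}a_j\,ds$ are bounded and $\int_\Delta f_j\to0$, then $\|\tau^j_{\partial\Delta}\|\to0$.
\end{corollary}

\begin{proof}
Let $D$ be a common bound. For every $\beta\in(0,1]$, the two lemmas give
\[
\|\tau^j_{\partial\Delta}\|\le e^{D+C_0}\Big(e^{C_0N(w,D,\beta)}\int_\Delta f_j+7\beta\Big).
\]
Let $j\to\infty$ and then $\beta\to0$.
\end{proof}

\subsection{The transport of a smooth field}

Give each fiber of $P\to\Sigma$ the intrinsic distance of its induced Riemannian metric.

\begin{lemma}\label{lem:control}
For each compact $K\subset\Sigma$ there is $\kappa\ge1$ with the following property. If $\theta$ is a smooth field near $\Delta$ and $\rho(\Delta)\subset K$, then its parallel transport is controlled by $a=\kappa(1+|\theta|)$ and $f=|R_{12}|$.
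\end{lemma}

\begin{proof}
A lift of $\gamma$ has length at most $\int_\gamma|\theta|\,ds$ in $P$.

By equivariance, the derivative of $\tau_\gamma$ sends $\xi_P(p)$ to $\xi_P(\tau_\gamma p)$ for $\xi\in\mg$. For $\xi\ne0$, the norm of $d\log|\xi_P|$ at $p$ is unchanged by scaling $\xi$ and by $(p,\xi)\mapsto(gp,\Ad_g\xi)$. It is thus a continuous function on the unit sphere bundle of $\Ad P$, and is bounded over $K$. Integrating along the lift gives (T1).

For $p,p'$ in one fiber over $K$, the minimum of $1$ and their fiber distance is at most a constant times their distance in $P$. Indeed, by invariance $p$ may be confined to a compact set, and the claim is clear in each of finitely many product charts. This gives (T2).

For (T3), trivialize $\rho^*P$ over $\Delta$. Since $d(p,\tau_{\partial c}p)$ is constant on each fiber, it suffices to start at the identity section. In a fiber chart the transport equation is $\dot m=\Gamma_i(x,m)\dot x^i$, with $\Gamma$ of class $C^1$. Along $\partial c$, starting from $(x_0,m_0)$,
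\[
\Gamma_i(x,m)=\Gamma_i(x_0,m_0)+\big(\partial_j\Gamma_i+D_m\Gamma_i\cdot\Gamma_j\big)(x_0,m_0)\,(x-x_0)^j+o(\delta),
\]
uniformly for $(x_0,m_0)$ in a compact set. Integration around $\partial c$ shows that $m_0$ is displaced by $\pm|c|R_{12}(x_0,m_0)+o(\delta^2)$.
\end{proof}

\section{Lagrange-Poincar\'e field equations}\label{sec:LP}

Let $L:J^1P\to\R$ be an invariant Lagrangian of class $C^1$, and let $l$ be the induced function on $J^1P/G$. In \S\ref{sec:variations} and \S\ref{sec:weak}, \emph{vertical} refers to $\pi_{X,P}$.

\subsection{Reduced variations}\label{sec:variations}

For a smooth vertical vector field $V$ on $P$, let $\delta_VL$ be the derivative of $L$ along the jet prolongation of $V$. In jet coordinates $(x^i,y^a,v^a_i)$, define the current $J_V^i=V^a\,\partial L/\partial v^a_i$. The prolongation formula gives
\begin{equation}\label{leibniz}
\delta_{FV}L(\gamma)=F\,\delta_VL(\gamma)+(dF\circ\gamma)\big(J_V(\gamma)\big),\qquad F\in C^\infty(P).
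\end{equation}
If $Z$ is vertical and invariant, then $\delta_ZL$ and $J_Z$ descend to $J^1P/G$ and can be evaluated on reduced fields.

The Lagrangian has \emph{growth of order} $q\in[2,\infty)$ if, for every such $Z$ and over every compact subset of $\Sigma$,
\[
|L|+|\delta_ZL|\le C(1+|\gamma|)^q,\qquad|J_Z|\le C(1+|\gamma|)^{q-1}.
\]
This holds, for example, when $L$ is smooth and polynomial of degree at most $q$ in the derivatives.

Along $\rho$, the field $Z$ has components $\delta\rho=T\pi_{\Sigma,P}(Z)$ and $\bar\eta=[\![p,\cA(Z)]\!]\in\Ad P$. In the notation of \cite[\S3.2]{EGHR}, with a projectable torsion free connection on $\Sigma$, the first variation is
\begin{multline*}
\delta_ZL(\theta)=\Big\langle\dede l\rho,\delta\rho\Big\rangle+\Big\langle\dede l{j^1\rho},\tilde\nabla^\Sigma\delta\rho\Big\rangle\\
+\Big\langle\dede l{\bar\sigma},\tilde\nabla^\cA\bar\eta-[\bar\eta,\bar\sigma]+\tilde\cB(\delta\rho,T\rho)\Big\rangle .
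\end{multline*}
This is a pointwise identity on jets, so it holds almost everywhere for any reduced field. Accordingly, the weak form of the Lagrange-Poincar\'e equations
\[
\dede l\rho-\dive^\Sigma\dede l{j^1\rho}=\Big\langle\dede l{\bar\sigma},\mathbf i_{T\rho}\tilde\cB\Big\rangle,
\qquad
\dive^\cA\dede l{\bar\sigma}-\ad^*_{\bar\sigma}\dede l{\bar\sigma}=0
\]
is $\int\delta_{\psi Z}L(\theta)\mu=0$ for all $\psi\in C_c^\infty(X)$ and all invariant vertical $Z$. By \eqref{leibniz}, this means
\begin{equation}\label{weakLP}
\dive J_Z(\theta)=\delta_ZL(\theta)\quad\text{in distributions, for all invariant vertical }Z.
\end{equation}
No auxiliary connection appears in \eqref{weakLP}.

\subsection{The weak Lagrange-Poincar\'e field equations}\label{sec:weak}

In the variational principles below, the action is integrated over a compact subset of $X$ outside which the variation vanishes.

\begin{theorem}\label{thm:reduction}
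Let $L$ have growth of order $q$. Let $\sigma$ be a Sobolev section with $|j^1\sigma|\in L^q_\loc$, and put $\theta=[j^1\sigma]_G$. The following are equivalent.
\begin{itemize}
\item[\bf i] The action $\int L(j^1\sigma)\mu$ is stationary under the flow of every compactly supported vertical vector field $V$ on $P$.
\item[\bf ii] The weak Euler-Lagrange equations hold: $\int\delta_VL(j^1\sigma)\mu=0$ for every such $V$.
\item[\bf iii] The reduced action $\int l(\theta)\mu$ is stationary under the flow induced on $J^1P/G$ by every invariant vertical field whose support is compact modulo $G$.
\item[\bf iv] The field $\theta$ solves the weak Lagrange-Poincar\'e equations \eqref{weakLP}.
\end{itemize}
\end{theorem}

\begin{proof}
Invariant vertical fields span the vertical bundle. Hence every compactly supported $V$ is a finite sum of fields $FZ$, with $F\in C_c^\infty(P)$ and $Z$ invariant. By \eqref{leibniz}, $|\delta_VL|\le C(1+|\gamma|)^q$. The flows in \textbf{i} and \textbf{iii} have bounded differentials for bounded times, so differentiation under the integral is allowed.

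It follows that \textbf{i} and \textbf{ii} are equivalent, and that \textbf{iii} says $\int\delta_ZL(\theta)\mu=0$ for all $Z$ with compact support modulo $G$. Such a $Z$ equals $\psi Z$ for a suitable $\psi\in C_c^\infty(X)$. Conversely, since $\rho$ is locally bounded, any $\psi Z$ agrees near the image of $\rho$ with such a field. So \textbf{iii} and \textbf{iv} are equivalent.

Assume \textbf{ii}, and take $V=\chi_j\psi Z$. By \eqref{leibniz},
\[
\int(\chi_j\circ\sigma)\,\delta_{\psi Z}L(\theta)\,\mu=-\int(d\chi_j\circ j^1\sigma)\big(J_{\psi Z}(\theta)\big)\,\mu .
\]
The right side tends to zero by \eqref{cutoff} and the growth bound. Dominated convergence on the left gives \textbf{iv}.

Assume \textbf{iv}. One has $J_Z(\theta)\in L^{q/(q-1)}_\loc$ and $\delta_ZL(\theta)\in L^1_\loc$. By mollification, \eqref{weakLP} may therefore be tested against any compactly supported function in $W^{1,q}\cap L^\infty$. Testing against $F\circ\sigma$ and using \eqref{leibniz} gives $\int\delta_{FZ}L(j^1\sigma)\mu=0$. This proves \textbf{ii}.
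\end{proof}

\subsection{Reconstruction}

By Lemma \ref{lem:segments}, reconstruction is a statement about triangles. It is proved by smoothing the field on the plane of each triangle, where smooth approximation is always possible.

\paragraph{Planar approximation.} Embed $\Sigma$ as a closed submanifold of a Euclidean space, with tubular retraction $\Pi$. Since $\Ad P$ is a summand of a trivial bundle, there are finitely many sections $\zeta_b$ of $\Ad P$ and $\nu^b$ of its dual with $\sum\zeta_b\otimes\nu^b=\mathrm{id}$. Let $\alpha^b=\langle\nu^b,\cA\rangle$ be the corresponding invariant one-forms. A field is determined by $\rho$ and the ordinary one-forms $\lambda^b=\theta^*\alpha^b$, because $\bar\sigma=\sum\lambda^b\zeta_b(\rho)$. Flatness implies
\begin{equation}\label{finite}
d\lambda^b=\theta^*d\alpha^b\in L^1_\loc\qquad\text{for all }b.
\end{equation}
Let $S_\eps$ denote convolution with a standard nonnegative mollifier. Define $\theta_\eps$ through \eqref{split} by
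\[
\rho_\eps=\Pi(S_\eps\rho),\qquad\bar\sigma_\eps=\sum_b(S_\eps\lambda^b)\,\zeta_b(\rho_\eps).
\]
The approximation of $\rho$ is that of \cite{SU}.

\begin{lemma}\label{lem:approx}
Let $\theta$ be a field on an open set $Y\subset\R^2$ that satisfies \eqref{finite} and $|\theta|\in L^\Phi_\loc$. Let $Y'\Subset Y$. For small $\eps$, the $\theta_\eps$ are smooth fields on $Y'$, and the $\rho_\eps$ take values in one compact set. The integrals $\int_{Y'}\Phi(|\theta_\eps|)$ are bounded. On $Y'$,
\[
\rho_\eps\to\rho\ \text{in }W^{1,2},\qquad\theta_\eps^*\alpha^b\to\lambda^b\ \text{in }L^2,\qquad|R_{12}(\theta_\eps)|\to0\ \text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Let $K$ be a compact set that contains the values of $\rho$ near $\overline{Y'}$. The planar Poincar\'e inequality gives
\[
\operatorname{dist}(S_\eps\rho(y),K)\le C\|d\rho\|_{L^2(B_\eps(y))},
\]
which tends to zero uniformly on $Y'$. So $\rho_\eps$ is defined and stays in a compact neighborhood of $K$. It converges to $\rho$ almost everywhere and in $W^{1,2}$. Moreover $|\theta_\eps|\le CS_\eps|\theta|$, so \eqref{jensen} bounds $\int\Phi(|\theta_\eps|)$.

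For an invariant one-form $\alpha$, the form $\theta_\eps^*\alpha$ is linear in $(d\rho_\eps,S_\eps\lambda)$ and $\theta_\eps^*d\alpha$ is quadratic. The coefficients are smooth functions of $\rho_\eps$, so they converge boundedly almost everywhere. Hence $\theta_\eps^*\alpha\to\theta^*\alpha$ in $L^2$ and $\theta_\eps^*d\alpha\to\theta^*d\alpha$ in $L^1$.

With $c^b_{b'}=\langle\nu^b,\zeta_{b'}\rangle$, one has
\[
d(\theta_\eps^*\alpha^b)=\sum_{b'}\Big(d(c^b_{b'}\circ\rho_\eps)\wedge S_\eps\lambda^{b'}+(c^b_{b'}\circ\rho_\eps)\,S_\eps d\lambda^{b'}\Big).
\]
By \eqref{finite} the right side converges in $L^1$. The limit must be the distribution $d\lambda^b=\theta^*d\alpha^b$. Thus \eqref{curvature} gives $\alpha^b(R_{12}(\theta_\eps))\to0$ in $L^1$. The curvature is tangent to the $G$-orbits, so it corresponds to the element $\sum\alpha^b(R_{12})\zeta_b(\rho_\eps)$ of $\Ad P$. The last assertion follows.
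\end{proof}

\begin{proposition}\label{prop:triangle}
Assume \eqref{D}. Every flat field on a convex open set $Y\subset\R^n$ with $|\theta|\in L^\Phi_\loc$ satisfies \eqref{triangle}.
\end{proposition}

\begin{proof}
For $n=1$ this is uniqueness of lifts.

Let $n=2$, and let $Y'\Subset Y$ be convex. Choose approximations $\theta_j=\theta_{\eps_j}$ such that the $L^1(Y')$ distances from $(\rho_j,d\rho_j,\theta_j^*\alpha^b)$ to $(\rho,d\rho,\lambda^b)$ are summable. By Fubini's theorem, for almost every triangle in $Y'$ these quantities converge in $L^1$ along the three sides. Fix such a triangle, nondegenerate, and identify it affinely with $\Delta$. The integrals of $|\theta_j|$ along $\partial\Delta$ are bounded. Lemmas \ref{lem:approx} and \ref{lem:control} show that Corollary \ref{cor:holonomy} applies, so $\|\tau^j_{\partial\Delta}\|\to0$.

On the sides, $\rho_j$ converges uniformly. Divide the sides into finitely many arcs whose images lie in trivializing sets of $P\to\Sigma$. On each arc, the coefficient of the equation $g^{-1}\dot g=\xi_j$ converges in $L^1$ to the coefficient for $\theta$. Thus, if $p_j\in P_{\rho_j(o)}$ tends to $p\in P_{\rho(o)}$, then $\tau^j_{\partial\Delta}p_j\to\tau_{\partial\Delta}p$. The distance from $p_j$ to $\tau^j_{\partial\Delta}p_j$ tends to zero, so $\tau_{\partial\Delta}p=p$. Exhausting $Y$ proves the planar case, and only the identities \eqref{finite} were needed from flatness.

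Let $n>2$, and fix a two-dimensional linear subspace $H\subset\R^n$. Mollify in $\R^n$ the identities \eqref{finite} and the identity that expresses $d\rho$ through $\theta$. Restrict the resulting smooth identities to translates of $H$. Along a subsequence, all their terms converge in $L^1_\loc$ on almost every translate. On almost every translate, therefore, $\theta$ restricts to a field that satisfies \eqref{finite}. By Fubini's theorem it lies in $L^\Phi_\loc$. The planar case gives \eqref{triangle} for almost every triple of points in that translate.

This holds for every $H$. By the affine Blaschke-Petkantschin formula \citep[\S7.2]{SW}, Lebesgue measure on $(\R^n)^3$ has a density with respect to the measure obtained by choosing $H$, a translate of $H$, and three points in that translate. The measurable set of triples for which \eqref{triangle} fails is therefore null.
\end{proof}

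\paragraph{Holonomy.} Assume \eqref{D}, and let $\theta$ be a flat reduced field on $X$ with $|\theta|\in L^\Phi_\loc$. By Proposition \ref{prop:triangle} and Lemma \ref{lem:segments}, it has reconstructions on every coordinate ball, and $G$ acts simply transitively on them. The germs of reconstructions thus form a covering of $X$ that is principal for $G$ with the discrete topology. Its monodromy is a homomorphism $\pi_1(X)\to G$, defined up to conjugation, called the \emph{holonomy} of $\theta$. The covering has a section exactly when the holonomy is trivial.

Together with Proposition \ref{prop:necessary} and Theorem \ref{thm:reduction}, this proves the main theorem.

\begin{theorem}\label{thm:reconstruction}
Let a Lie group $G$ act freely and properly on a fiber bundle $P\to X$, preserving its fibers. Let $w$ be a weight that satisfies \eqref{D}.
\begin{itemize}
\item[\bf i] A reduced field $\theta$ with $|\theta|\in L^\Phi_\loc$ has a reconstruction near every point if and only if it is flat.
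\item[\bf ii] It has a reconstruction on $X$ if and only if it is flat and has trivial holonomy. The reconstruction is unique up to a constant element of $G$.
\item[\bf iii] Let $L$ be an invariant Lagrangian with growth of order $q\ge2$. Among fields whose first jets have norm in $L^q_\loc\cap L^\Phi_\loc$, the map $\sigma\mapsto[j^1\sigma]_G$ induces a bijection
\[
\left\{\begin{array}{c}\text{weak solutions of the}\\ \text{Euler-Lagrange equations}\end{array}\right\}\Big/G
\ \longrightarrow\
\left\{\begin{array}{c}\text{flat solutions of \eqref{weakLP}}\\ \text{with trivial holonomy}\end{array}\right\}.
\]
For $q>2$, the condition $L^\Phi_\loc$ is automatic.
\end{itemize}
\end{theorem}

\paragraph{Particular cases.}
\begin{itemize}
\item[\bf i] If $\theta$ is smooth, so is $\sigma(y)=\tau_{yx}p$. Theorems \ref{thm:reduction} and \ref{thm:reconstruction} then give the reduction and reconstruction theorems of \cite{EGHR}.
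\item[\bf ii] If $\Sigma=X$, then $\rho$ is the identity and local boundedness is automatic. This extends the covariant Euler-Poincar\'e theory of \cite{CRS}.
\item[\bf iii] If $P\to X$ is a principal $H$-bundle and $G\subset H$ is closed, one obtains the weak form of the theory in \cite{CR}. Local boundedness is automatic when $H/G$ is compact.
\end{itemize}

\section{Applications}\label{sec:applications}

\subsection{Sigma models and sharpness}

The cusp of \S\ref{sec:affine} belongs to $L^\Phi$ whenever \eqref{D} fails. Indeed, with $t=\log(1/|x|)\ge1$ one has $\log(e+a_*)\le2t$, and so
\begin{equation}\label{cuspint}
\int_{|x|<1/e}\Phi(a_*)\le2\pi\int_1^\infty\frac{w(2t)}{t^2}\,dt\le4\pi\int_1^\infty\frac{w(t)}{t^2}\,dt .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $w$ be a weight for which \eqref{D} fails. Let $n\ge2$ and $X=B\times(0,1)^{n-2}$, where $B$ is the planar disc $|x|<1/(2e)$.
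\begin{itemize}
\item[\bf i] The affine sigma model has a flat weak solution of the Lagrange-Poincar\'e equations in $L^\Phi(X)$ that has no reconstruction on any nonempty open set.
\item[\bf ii] Let $G$ be any Lie group for which some $\ad_\eta$ has an eigenvalue with nonzero real part. Then \eqref{MC} has a solution in $L^\Phi(X)$ that has no reconstruction near any point of $\{0\}\times(0,1)^{n-2}$.
\end{itemize}
\end{theorem}

\begin{proof}
The fields are constructed on $B$ and pulled back to $X$.

\textbf{i.} Let $x_1,x_2,\dots$ be distinct points that are dense in $B$. For numbers $0<\eps_k\le2^{-k}$, put
\[
h=1+\sum_k\eps_k\log\frac1{|x-x_k|},\qquad
b_k=\frac{\eps_k}{|x-x_k|\,\big(1+\eps_k\log(1/|x-x_k|)\big)} .
\]
Then $b_k\le a_*(x-x_k)$, and $b_k\to0$ almost everywhere as $\eps_k\to0$. By \eqref{cuspint} and dominated convergence, $\eps_k$ can be chosen with $\int_B\Phi(2^kb_k)\le1$. By \eqref{jensen}, the function $b=\sum b_k$ then has $\int_B\Phi(b)\le8$.

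Let $h_N$ be the partial sums, $v_N=\log h_N$ and $v=\log h$. The $h_N$ converge to $h$ in $W^{1,1}$ and, with their gradients, almost everywhere. Since $|\nabla v_N|\le b$, one has $v_N\to v$ in $W^{1,2}$ and $|\nabla v|\le b$. Each $v_N$ solves \eqref{scalar} away from finitely many points. Its flux through a circle of radius $r$ about such a point is $O(1/\log(1/r))$. Hence $v_N$ solves \eqref{scalar} in distributions, and so does $v$. The forms $A^1=*dv$ and $A^2=dv$ therefore solve \eqref{affine} and lie in $L^\Phi$.

Suppose that $(u_1,u_2)$ is a reconstruction on a ball. By Lemma \ref{lem:segments}, $\log u_2-v$ is constant on almost every segment. Thus $u_2=ch$ for a constant $c>0$. The same lemma and \eqref{lines} give $du_1=c*dh$ in distributions. So $h$ is harmonic on the ball. This contradicts $\nabla^2h=-2\pi\sum\eps_k\delta_{x_k}$ and the density of the $x_k$.

\textbf{ii.} Rescale $\eta$ so that the eigenvalue has real part one. Let $\xi\ne0$ be the real or imaginary part of an eigenvector, scaled so that $\exp(2\pi\xi)$ is not the identity. Then $|e^{-s\ad_\eta}\xi|\le Ce^{-s}$ for $s\ge0$. With polar angle $\vartheta$ and $t=\log(1/|x|)$, put
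\[
u=\exp(\vartheta\xi)\exp\big((\log t)\eta\big),\qquad
A=u^{-1}du=e^{-(\log t)\ad_\eta}\xi\,d\vartheta+\eta\,\frac{dt}t .
\]
The form $A$ is single-valued and $|A|\le Ca_*$. It solves \eqref{MC} away from the origin. It also does so in distributions, since $\int_{|x|=r}|A|\,ds\to0$. Its holonomy on every punctured disc about the origin is $\exp(2\pi\xi)$, which excludes a reconstruction.
\end{proof}

Part \textbf{ii} applies to every group whose Lie algebra is noncompact semisimple, to $GL(m,\R)$ for $m\ge2$, and to the Poincar\'e group. For each of these groups separately, \eqref{D} is thus necessary and sufficient.

\subsection{Pfaff systems}

Taking $P=X\times GL(m,\R)$ in Theorems \ref{thm:reconstruction} and \ref{thm:sharp} gives the following.

\begin{corollary}
Assume \eqref{D}, and let $X\subset\R^n$ be a simply connected domain. Let $A\in L^\Phi_\loc$ be a one-form with values in the $m\times m$ matrices, with $dA+A\wedge A=0$ in distributions. Then there is a measurable $u:X\to GL(m,\R)$ that, on almost every segment in $X$, agrees with an absolutely continuous solution of $du=uA$. It is unique up to a constant left factor. If \eqref{D} fails, this statement is false for all $m,n\ge2$.
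\end{corollary}

The solution is a Sobolev map for the left invariant metric of the group. It cannot in general be required to lie in the linear Sobolev spaces used by \cite{Ma2} for $q>n$. For example, $u=\exp(|x|^{-1/4})$ on $\R^3$ is not locally integrable, although $u^{-1}du\in L^q_\loc$ for $q<12/5$.

\subsection{Metamorphosis image dynamics}

In the metamorphosis models of \cite[\S5]{EGHR}, the symmetry group consists of diffeomorphisms of a manifold $Q$. Reconstruction asks for a deformation $g$ with prescribed velocities $\partial_ig\circ g^{-1}$. Corollary \ref{cor:holonomy} applies here as well, since it assumes nothing about the dimension of the group.

Let $Q$ be a closed Riemannian manifold, and let $\mathfrak X^k$ be the Banach space of its $C^k$ vector fields. Give $\mathfrak X^1$ the norm $\sup|v|+\sup|\nabla v|$.

\begin{theorem}\label{thm:diff}
Assume \eqref{D}. Let $X\subset\R^n$ be open and convex, and let $u=u_i\,dx^i$ be a measurable $\mathfrak X^1$-valued one-form with $|u|_{\mathfrak X^1}\in L^\Phi_\loc$. Suppose that
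\[
\partial_iu_j-\partial_ju_i+[u_i,u_j]=0
\]
as $\mathfrak X^0$-valued distributions, where the bracket is that of vector fields. Let $\tau_{zy}$ be the time-one flow of $t\mapsto u(y_t)(z-y)$.

Then there is a measurable family of $C^1$ diffeomorphisms $g(x)$ of $Q$ with $g(z)=\tau_{zy}\circ g(y)$ for almost every $(y,z)$. It is unique up to right composition with a fixed diffeomorphism. For each $m\in Q$, the map $x\mapsto g(x)(m)$ lies in $W^{1,2}_\loc$ and satisfies $\partial_ig=u_i\circ g$.

If \eqref{D} fails, the statement is false for $Q=S^1$ and every $n\ge2$.
\end{theorem}

\begin{proof}
A vector field in $L^1([0,1];\mathfrak X^1)$ has a flow of $C^1$ diffeomorphisms. By Gronwall's inequality, the flow depends continuously on the field in the uniform topology.

Suppose first that $u$ is smooth in $x$ near $\Delta$, but not necessarily flat. Its flows define a transport with $Q_x=Q$, controlled by
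\[
a=1+|u|_{\mathfrak X^1},\qquad f=\big|\partial_1u_2-\partial_2u_1+[u_1,u_2]\big|_{\mathfrak X^0}.
\]
Here (T1) is Gronwall's inequality and (T2) is the bound on the speed. Property (T3) is the expansion in Lemma \ref{lem:control}, which used only $C^1$ coefficients and compactness.

For flat $u$ in the plane, mollify in $x$. Then $S_\eps u\to u$ in $L^2_\loc(\mathfrak X^1)$, and \eqref{jensen} bounds the $\Phi$-integrals. The curvature of $S_\eps u$ is $[S_\eps u_1,S_\eps u_2]-S_\eps[u_1,u_2]$. It tends to zero in $L^1_\loc(\mathfrak X^0)$, because the bracket is a bounded bilinear map $\mathfrak X^1\times\mathfrak X^1\to\mathfrak X^0$. Along a subsequence, $S_\eps u\to u$ in $L^1$ on the sides of almost every triangle. Corollary \ref{cor:holonomy} now gives \eqref{triangle}. The slicing argument of Proposition \ref{prop:triangle}, with Bochner integrals, extends \eqref{triangle} to every $n$.

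Fix $x$ for which \eqref{triangle} holds for almost every $(y,z)$, and put $g(y)=\tau_{yx}$. The differential equation follows from \eqref{lines}, applied to $F(g(\cdot)(m))$ for $F\in C^\infty(Q)$. If $g'$ is a second family, then $g(z)^{-1}g'(z)=g(y)^{-1}g'(y)$ for almost every $(y,z)$, which gives uniqueness.

Finally, suppose that \eqref{D} fails. The affine group acts smoothly and faithfully on the projective line $S^1$, and $\xi\mapsto-\xi_{S^1}$ is a Lie algebra homomorphism. Take $A$ from Theorem \ref{thm:sharp}\,\textbf{ii} for this group. Then $u=-A_{S^1}$ is flat and lies in $L^\Phi$. It violates \eqref{triangle} on every triangle whose projection to $B$ surrounds the origin, so no family $g$ exists.
\end{proof}

\section{Conclusion and future directions}

Lagrange-Poincar\'e reduction and reconstruction hold for weak solutions under an integrability condition that does not depend on the dimension, the bundle or the group. Within the classes $L^2w(\log L)$, the condition \eqref{D} is exact. The hyperbolic cusp serves as a complete test: if a class excludes that one field, then every flat field in the class can be reconstructed locally.

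The threshold need not be necessary for a particular group, as the theorem of \cite{AK} for compact groups shows. Two extensions are left open. The first is to replace local boundedness of the shape variable by a condition on the geometry of $P\to\Sigma$ at infinity. The second concerns diffeomorphism groups, for which only reconstruction has been treated here. A counterpart of Theorem \ref{thm:reduction} for them would have to handle the derivative lost in the constrained variations.

\end{document}
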